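\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\Pic}{\operatorname{Pic}}
\def\p#1{{\bP^{#1}}}

\title[Rank two aCM bundles]{Rank two aCM bundles\\ on the del Pezzo sextics with Picard number $2$:\\ a short proof of the classification}
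\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Casnati, Faenzi and Malaspina classified the rank $2$ bundles without intermediate cohomology on the Segre fourfold $\p2\times\p2\subseteq\p8$ and on its smooth hyperplane sections. We give a short proof of their theorem which treats the two varieties at once.

The proof separates the bundles according to slope stability. The non--stable ones are found on a surface section, the stable ones by counting global sections.
\end{abstract}

\maketitle

\section{Introduction}
Let $k$ be an algebraically closed field of characteristic $0$, and let $X\subseteq\p N$ be a smooth variety of dimension $n$ over $k$ with hyperplane class $h$. A vector bundle $\cE$ on $X$ is {\sl arithmetically Cohen--Macaulay} (aCM) if
$$
H^i_*(X,\cE):=\bigoplus_{t\in\bZ}H^i\big(X,\cE(th)\big)=0,\qquad 0<i<n.
$$
It is {\sl initialized} if $\cE$ has non--zero sections and $\cE(-h)$ has none. Each bundle has exactly one initialized twist. An initialized aCM bundle with $\mathrm{rk}(\cE)\deg(X)$ independent sections is called {\sl Ulrich}.

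On a projective space every aCM bundle splits \cite{Ho}. On del Pezzo threefolds there are indecomposable ones of rank $2$, and they can be listed: see \cite{A--C} for Picard number $1$, \cite{C--F--M1} for $\p1\times\p1\times\p1$ and \cite{C--Fi--M} for degree $7$. The Segre fourfold $\Phi:=\p2\times\p2\subseteq\p8$ and its smooth hyperplane section, the flag threefold $F\subseteq\p7$, were settled by Casnati, Faenzi and Malaspina in \cite{C--F--M2}. Later work on these two varieties deals with instanton bundles \cite{M--M--P} and with Ulrich bundles of any rank \cite{Mal}. We know of no other proof of the whole classification, and the purpose of this note is to give a simpler one.

From now on $X$ is either $F$ or $\Phi$, so that $n\in\{3,4\}$ and $X\subseteq\p{n+4}$. The two projections $p_i\colon X\to\p2$ are $\p{n-2}$--bundles. The classes $h_i$ of $p_i^*\cO_{\p2}(1)$ form a basis of $\Pic(X)$, and $h=h_1+h_2$. The following are Theorems A and B of \cite{C--F--M2}, for both varieties.

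\medbreak
\noindent
{\bf Theorem A.}
{\it If $\cE$ is an indecomposable, initialized, aCM bundle of rank $2$ on $X$ with $c_1(\cE)=\alpha_1h_1+\alpha_2h_2$, then:
\begin{enumerate}
\item a general section of $\cE$ has non--empty zero--locus of pure codimension $2$;
\item $0\le\alpha_1,\alpha_2\le2$.
\end{enumerate}}

\medbreak
\noindent
{\bf Theorem B.}
{\it Up to exchanging the two factors, the pairs $(\alpha_1,\alpha_2)$ occurring in Theorem A are exactly
$$
(0,0),\quad(0,1),\quad(1,2),\quad(2,2).
$$
The zero--locus $Z$ of a general section of $\cE$ is as follows.
\begin{enumerate}
\item For $(0,0)$, $Z$ is a line on $F$ or a plane on $\Phi$. All lines on $F$ and planes on $\Phi$ occur.
\item For $(0,1)$, $\cE\cong p_2^*\Omega^1_{\p2}(2h_2)$ and $Z$ is a line on $F$ or a plane on $\Phi$. Up to exchanging the factors, all of them occur.
\item For $(1,2)$, $\cE\cong p_1^*\Omega^1_{\p2}(2h_1+h_2)$ and $Z$ is a smooth rational quartic curve on $F$ or a smooth irreducible quartic surface on $\Phi$.
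\item For $(2,2)$, $\cE$ is Ulrich. On $F$, $Z$ is an elliptic normal curve of degree $8$ which is not the complete intersection of a divisor in $\vert2h_1\vert$ and one in $\vert2h_2\vert$. On $\Phi$, $Z$ is a del Pezzo surface of degree $8$, anticanonically embedded in $\p8$ and isomorphic to the blow up $\bF_1$ of $\p2$ at a point. Every such curve or surface is the zero--locus of a section of such an $\cE$.
\end{enumerate}}
\medbreak

The complete intersections in (4) are not mentioned in the introduction of \cite{C--F--M2}, but they are excluded in the detailed statement in its Section 5. Proposition \ref{pOctic} shows that they must be. In (3) reducible quartics are allowed in \cite{C--F--M2}; they do not occur for a general section. The second Chern classes listed in the detailed statements of \cite{C--F--M2} are recovered in Example \ref{ePullback} and Remark \ref{rChern}.

The proof in \cite{C--F--M2} starts from a section of the initialized bundle on $F$. It controls the divisorial part of the zero--locus, bounds $c_1$ from both sides, computes $c_2$ by Riemann--Roch and goes through two tables of cases. A separate theorem on indecomposability under restriction is used to pass to $\Phi$.

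Here we do not normalize $\cE$ by its sections. If $\cE$ is not stable, we apply one inequality on a surface section to a destabilizing line bundle (Section \ref{sNonStable}). If $\cE$ is stable, we twist it so that $1\le\alpha_1+\alpha_2\le4$. An elliptic curve section then supplies $3(\alpha_1+\alpha_2)$ sections, and stability leaves very little room for them (Section \ref{sStable}). These two sections contain the whole classification, and $c_2$ does not appear in them. Section \ref{saCM} collects standard facts. Section \ref{sZero} deals with existence and zero--loci, and Theorem A comes out as a consequence of Theorem B.

Several ingredients are borrowed. Cutting a Koszul sequence by a hyperplane in order to bound the degree of the zero--locus is done in Section 3 of \cite{C--F--M2}, for a section of the initialized bundle. The principle that a very unstable aCM bundle splits is Madonna's \cite{Mad}, for hypersurfaces in $\p4$. Non--stable instantons on $F$ are described as extensions of line bundles in \cite{M--M--P}. The dimension count on the Grassmannian in Section \ref{sStable} is the one in Lemma 3.9 of Paranjape and Ramanan \cite{P--R}, and our use of the fibres of $p_2$ is the usual technique for uniform bundles \cite{O--S--S}. The examples come from \cite{C--F--M2} and \cite{C--M--P}. The passage between Ulrich bundles and their zero--loci in Section \ref{sZero} follows the lines of \cite{C--F--M2}.

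\section{Some facts on aCM bundles}
\label{saCM}
Write $\cO_X(a,b):=\cO_X(ah_1+bh_2)$. This line bundle has non--zero sections if and only if $a,b\ge0$. We have $\omega_X\cong\cO_X((1-n)h)$ and
\begin{gather}
h^0\big(\cO_X(h_i)\big)=3,\qquad h^0\big(\cO_X(2h_i)\big)=6,\qquad h^0\big(\cO_X(h)\big)=n+5,\label{sections}\\
h_1^2h^{n-2}=h_2^2h^{n-2}=1,\qquad h_1h_2h^{n-2}=2.\label{numbers}
\end{gather}
For a bundle $\cE$ with $c_1(\cE)=\alpha_1h_1+\alpha_2h_2$ we put
$$
d(\cE):=\alpha_1+\alpha_2=\tfrac13\,c_1(\cE)h^{n-1}.
$$
A bundle $\cE$ of rank $2$ is {\sl stable} if $2d(\cL)<d(\cE)$ for each line bundle $\cL$ with a non--zero map to $\cE$. Stability is preserved by tensoring with line bundles, hence by duality, since $\cE^\vee\cong\cE(-c_1(\cE))$.

By the K\"unneth formula, each line bundle on $\Phi$ has $H^1=0$, and $\cO_\Phi(a,b)$ is aCM when $\vert a-b\vert\le2$. On $F$ we use Bott's theorem for $\mathrm{SL}_3$ (see \cite{De}).

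\begin{theorem}
\label{tBott}
We have $H^i\big(F,\cO_F(a,b)\big)\ne0$ if and only if the integers $a+1$, $b+1$, $a+b+2$ are all non--zero and exactly $i$ of them are negative.
\end{theorem}

Thus, for $\cA=\cO_F(a,b)$,
\begin{gather}
H^1(\cA)\ne0\iff\min\{a,b\}\le-2\ \text{ and }\ d(\cA)\ge-1,\label{H1}\\
H^2(\cA)\ne0\ \Longrightarrow\ d(\cA)\le-3,\label{H2}\\
H^1_*(\cA)=0\iff\vert a-b\vert\le2\iff H^2_*(\cA)=0.\label{Hstar}
\end{gather}

We need the Hartshorne--Serre correspondence in the following form (see \cite{Ar}).

\begin{theorem}
\label{tSerre}
Let $Z$ be a smooth connected subvariety of codimension $2$ in a smooth projective variety $Y$. Let $\cA$ be a line bundle on $Y$ with $H^1(\cA^{-1})=H^2(\cA^{-1})=0$ whose restriction to $Z$ is the determinant of the normal bundle. Then, up to isomorphism, there is exactly one bundle of rank $2$ on $Y$ with determinant $\cA$ having a section with zero scheme $Z$.
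\end{theorem}

Let $C\subseteq S\subseteq X$ be general linear sections of dimensions $1$ and $2$. By adjunction $\omega_S\cong\cO_S(-h)$ and $C$ is elliptic. Restrictions of bundles are denoted by subscripts.

\begin{lemma}
\label{lBasic}
Let $\cE$ be an aCM bundle on $X$.
\begin{enumerate}
\item The bundles $\cE^\vee$, $\cE_F$ and $\cE_S$ are aCM.
\item $h^0(\cE)\ge3d(\cE)$.
\item If $H^0\big(\cE^\vee(h)\big)=0$, then $\cE$ is globally generated.
\end{enumerate}
\end{lemma}
\begin{proof}
The dual is aCM by Serre duality. By the restriction sequence, an aCM bundle on a variety of dimension at least $2$ stays aCM on a hyperplane section, and all sections of the restriction lift. This gives (1), and also
$$
h^0(\cE)\ge h^0(\cE_C)\ge\chi(\cE_C)=\deg(\cE_C)=3d(\cE).
$$
Finally $H^0\big(\cE^\vee(h)\big)$ is dual to $H^n\big(\cE(-nh)\big)$. If it vanishes, then $H^i\big(\cE(-ih)\big)=0$ for all $i>0$, and this implies global generation (\cite{Mu}, Lecture 14).
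\end{proof}

Two bundles on $\p2$ will appear in the classification. The first is $\cQ:=\Omega^1_{\p2}(2)$, the cokernel of the Euler map $\cO_{\p2}(-1)\to\cO_{\p2}^{\oplus3}$. The second is the bundle $\cN_x$ with trivial determinant which Theorem \ref{tSerre} attaches to a point $x\in\p2$:
\begin{equation}
\label{seqN}
0\longrightarrow\cO_{\p2}\longrightarrow\cN_x\longrightarrow\cI_x\longrightarrow0.
\end{equation}

\begin{remark}
\label{rLinear}
The linear spaces of dimension $n-2$ in $X$ are the fibres of $p_1$ and $p_2$. Indeed, on such a space $h_1$ and $h_2$ have non--negative degrees with sum $1$, so one of the projections contracts it.
\end{remark}

\section{The non--stable case}
\label{sNonStable}
In this section we show that a non--stable bundle comes either from a fibre of a projection or from one particular extension.

\begin{proposition}
\label{pNonStable}
Let $\cE$ be an indecomposable aCM bundle of rank $2$ on $X$ which is not stable. After twisting by a multiple of $h$ and possibly exchanging the factors, either $\cE\cong p_2^*\cN_x$ for some $x$, or $X=F$ and there is an exact sequence
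\begin{equation}
\label{seqExt}
0\longrightarrow\cO_F(2h_2)\longrightarrow\cE\longrightarrow\cO_F(2h_1)\longrightarrow0.
\end{equation}
\end{proposition}
\begin{proof}
Take a non--zero map $\cL\to\cE$ with $2d(\cL)\ge d(\cE)$. Absorbing into $\cL$ the divisorial part of its zero scheme can only increase $d(\cL)$. So we have a Koszul sequence
\begin{equation}
\label{seqDestab}
0\longrightarrow\cL\longrightarrow\cE\longrightarrow\cI_Z\otimes\cM\longrightarrow0,\qquad d(\cL)\ge d(\cM),
\end{equation}
where $\cM$ is a line bundle and $Z$ is either a local complete intersection of codimension $2$ or empty. After a twist we can assume $d(\cM)\in\{-1,0\}$.

Suppose first that $Z\ne\emptyset$. For general $S$ the scheme $W:=Z\cap S$ is finite of length $\deg(Z)$, and \eqref{seqDestab} restricts to the Koszul sequence of $W$. As $H^1_*(\cE_S)=0$, the space $H^1\big(\cI_{W\vert S}\otimes\cM(th)\big)$ injects into $H^2\big(\cL_S(th)\big)$. It also contains the cokernel of $H^0\big(\cM_S(th)\big)\to H^0(\cO_W)$. By Serre duality on $S$ we obtain
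\begin{equation}
\label{key}
\deg(Z)\le h^0\big(\cM_S(th)\big)+h^0\big(\cL_S^{-1}(-(t+1)h)\big),\qquad t\in\bZ.
\end{equation}

Observe that if $a+b\le0$ and $\cO_S(a,b)$ has a non--zero section, then $a=b=0$. Indeed the divisor of the section has degree $3(a+b)\le0$, so it is zero, and intersecting with $h_1$ and $h_2$ gives $a+2b=2a+b=0$.

For $t=0$ the last term of \eqref{key} vanishes, because $d(\cL)\ge-1$. Hence $\cM\cong\cO_X$ and $\deg(Z)=1$. In particular $d(\cL)\ge0$, and then \eqref{key} for $t=-1$ gives $\cL\cong\cO_X$. Being Cohen--Macaulay of degree $1$, the scheme $Z$ is a linear space, say $Z=p_2^{-1}(x)$ by Remark \ref{rLinear}. The uniqueness in Theorem \ref{tSerre} yields $\cE\cong p_2^*\cN_x$.

Suppose now that $Z=\emptyset$. Since \eqref{seqDestab} does not split, $H^1(\cL\otimes\cM^{-1})\ne0$, so $X=F$. Since $\cE$ is aCM,
$$
H^1\big(\cM(th)\big)\cong H^2\big(\cL(th)\big),\qquad t\in\bZ.
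$$
If these spaces were non--zero, \eqref{H1} and \eqref{H2} would give $d(\cM)>d(\cL)$. So they vanish for all $t$. Writing $\cL=\cO_F(l_1,l_2)$ and $\cM=\cO_F(m_1,m_2)$, we get $\vert l_1-l_2\vert\le2$ and $\vert m_1-m_2\vert\le2$ from \eqref{Hstar}.

Let $\cL\otimes\cM^{-1}=\cO_F(a,b)$. By \eqref{H1} we can assume $a\le-2$, and then $b\ge2$ because $a+b\ge0$. Therefore
$$
4\le b-a=(l_2-l_1)+(m_1-m_2)\le4.
$$
It follows that $(a,b)=(-2,2)$ and $l_2-l_1=2$, so \eqref{seqDestab} is a twist of \eqref{seqExt}.
\end{proof}

\section{The stable case}
\label{sStable}
In this section $\cE$ is a stable aCM bundle of rank $2$ on $X$. Twisting by $h$ adds $4$ to $d:=d(\cE)$, so we assume $1\le d\le4$. Stability and Lemma \ref{lBasic} give
$$
H^0\big(\cE(-h)\big)=0,\qquad h^0(\cE)\ge3d,
$$
so $\cE$ is initialized. Moreover,
\begin{equation}
\label{wedge}
\text{if $d\le2$ and $s,s'\in H^0(\cE)$ are linearly independent, then $s\wedge s'\ne0$.}
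\end{equation}
Otherwise $s$ and $s'$ would generate a subsheaf of rank $1$, whose saturation is a line bundle $\cL$ with $h^0(\cL)\ge2$. Then $d(\cL)\ge1$, contrary to stability. In particular $\det(\cE)$ is effective when $d\le2$.

\subsection{The cases $d=1$ and $d=3$}
Let $d=1$. Then $\det(\cE)\cong\cO_X(h_i)$ for some $i$. Choose independent sections $s_0,s_1,s_2$ of $\cE$, with span $V$. All elements of $\bigwedge^2V$ are decomposable, so $\bigwedge^2V\to H^0\big(\cO_X(h_i)\big)$ is injective by \eqref{wedge}. Hence
$$
x_0:=s_1\wedge s_2,\qquad x_1:=s_2\wedge s_0,\qquad x_2:=s_0\wedge s_1
$$
form a basis of $H^0\big(\cO_X(h_i)\big)$. They have no common zero, so $V\otimes\cO_X\to\cE$ is surjective. By Cramer's rule $x_0s_0+x_1s_1+x_2s_2=0$, so this surjection factors through $p_i^*\cQ$. The ranks being equal, $\cE\cong p_i^*\cQ$.

If $d=3$, then $\cE^\vee(h)$ is stable and aCM with $d(\cE^\vee(h))=1$. Thus $\cE\cong p_i^*\cQ^\vee(h)$, which for $i=1$ is $p_1^*\cQ(h_2)$.

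\subsection{The case $d=2$}
Choose $V\subseteq H^0(\cE)$ of dimension $6$. By \eqref{wedge}, the wedge product defines a morphism from the Grassmannian of $2$--dimensional subspaces of $V$ to $\vert\det(\cE)\vert$. It pulls $\cO(1)$ back to the Pl\"ucker bundle, so it is finite. The Grassmannian has dimension $8$, hence $h^0(\det(\cE))\ge9$. By \eqref{sections} we must have $X=\Phi$ and $\det(\cE)\cong\cO_\Phi(h)$, and the morphism is surjective.

Thus there are sections $s,s'$ such that $s\wedge s'$ is an equation of $F$. They have no common zero, as that would be a singular point of $F$. So the map $(s,s')\colon\cO_F^{\oplus2}\to\cE_F$ has constant rank $1$, and its kernel defines a morphism $F\to\p1$. This morphism is constant, because any two non--zero effective divisors on $F$ meet by \eqref{numbers}. Then a non--zero linear combination of $s$ and $s'$ vanishes on $F$, whereas $H^0\big(\cE(-h)\big)=0$. Hence $d=2$ is impossible.

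\subsection{The case $d=4$}
The line bundle $\cL:=\cO_X(c_1(\cE)-h)$ has $d(\cL)=2$, so $\cE^\vee(h)\cong\cE\otimes\cL^{-1}$ has no non--zero sections by stability. By Lemma \ref{lBasic}, $\cE$ is globally generated. Up to exchanging the factors, $c_1(\cE)$ is therefore $4h_2$, $h_1+3h_2$ or $2h$. We exclude the first two values by looking at the fibres of $p_2$.

Let $c_1(\cE)=4h_2$. On each fibre $\cE$ is globally generated with trivial determinant, hence trivial. So $\cE\cong p_2^*\cB$, where $\cB$ is globally generated, $c_1(\cB)=4$ and $h^0(\cB)\ge12$. On a smooth conic $\cB$ is globally generated of degree $8$, so its space of sections has dimension $10$. Hence $H^0\big(\cB(-2)\big)\ne0$, and $\cO_X(2h_2)$ destabilizes $\cE$.

Let $c_1(\cE)=h_1+3h_2$. On each fibre of $p_2\colon F\to\p2$ the bundle $\cE_F$ is globally generated of degree $1$, hence it is $\cO_{\p1}\oplus\cO_{\p1}(1)$. By base change $p_{2*}\big(\cE_F(-h_1)\big)$ is a line bundle $\cO_{\p2}(b)$, and evaluation gives an exact sequence
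$$
0\longrightarrow\cO_F(1,b)\longrightarrow\cE_F\longrightarrow\cO_F(0,3-b)\longrightarrow0.
$$
We have $H^0\big(\cE_F(-h)\big)=0$, since $H^0\big(\cE(-h)\big)=H^1\big(\cE(-2h)\big)=0$. Thus $b\le0$. By Theorem \ref{tBott}, $\cO_F(-1,b-2)$ has no cohomology and
$$
H^1\big(\cE_F(-2h)\big)\cong H^1\big(\cO_F(-2,1-b)\big)\ne0.
$$
This is impossible, because $\cE_F$ is aCM.

\medbreak
The three subsections together prove the following.

\begin{proposition}
\label{pStable}
Up to exchanging the factors, the initialized twist of a stable aCM bundle of rank $2$ on $X$ is $p_2^*\cQ$, or is $p_1^*\cQ(h_2)$, or has first Chern class $2h$.
\end{proposition}

\section{Theorems A and B: existence and zero--loci}
\label{sZero}
All four first Chern classes are realized by twisted pull--backs from $\p2$.

\begin{lemma}
\label{lPullback}
Let $\cB$ be a bundle of rank $2$ on $\p2$ with $c_1(\cB)^2<4c_2(\cB)$. If $\cB(t)$ and $\cB^\vee(t)$ have no higher cohomology for $t\ge0$, then $p_i^*\cB$ is indecomposable and aCM on $X$.
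\end{lemma}
\begin{proof}
The inequality prevents $\cB$ from splitting, and $\mathrm{End}(p_i^*\cB)=\mathrm{End}(\cB)$. On $\Phi$ the cohomology of $p_i^*\cB(th)$ is $H^\bullet\big(\cB(t)\big)\otimes H^\bullet\big(\cO_{\p2}(t)\big)$. It lies in degree $0$ for $t\ge0$, vanishes for $t=-1,-2$, and lies in degree $4$ for $t\le-3$ by Serre duality. For $F$ apply Lemma \ref{lBasic}.
\end{proof}

\begin{example}
\label{ePullback}
Define a bundle $\cK$ on $\p2$ by
\begin{equation}
\label{seqK}
0\longrightarrow\cO_{\p2}(-2)^{\oplus2}\longrightarrow\cO_{\p2}(-1)^{\oplus4}\longrightarrow\cK\longrightarrow0,
\end{equation}
where the first map has the everywhere independent columns $(x_0,x_1,x_2,0)$ and $(0,x_0,x_1,x_2)$. The Chern classes $(c_1,c_2)$ of $\cN_x$, $\cQ$, $\cQ^\vee$, $\cK$ are $(0,1)$, $(1,1)$, $(-1,1)$, $(0,2)$. Lemma \ref{lPullback} applies to each of them. Indeed $\cN_x$ and $\cK$ are self--dual, so \eqref{seqN} and \eqref{seqK} give the vanishings, while $\Omega^1_{\p2}(t)$ has no higher cohomology for $t\ge1$. We get four indecomposable aCM bundles on $X$:
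$$
\begin{array}{|c|c|c|c|c|}\hline
\cE&p_2^*\cN_x&p_2^*\cQ&p_1^*\cQ^\vee(h)\cong p_1^*\cQ(h_2)&p_1^*\cK(h)\\ \hline
c_1&0&h_2&h_1+2h_2&2h\\ \hline
c_2&h_2^2&h_2^2&h_1^2+h_1h_2+h_2^2&3h_1^2+2h_1h_2+h_2^2\\ \hline
\end{array}
$$
They are initialized, because $\cN_x$, $\cQ$, $\cK(1)$ have non--zero sections and $\cN_x(-1)$, $\cQ(-1)$, $\cK$ have none.
\end{example}

We turn to the zero--loci.

\begin{lemma}
\label{lZero}
Let $\cE$ be either $p_1^*\cQ(h_2)$ or an initialized aCM bundle of rank $2$ with $c_1(\cE)=2h$. Then $\cE$ is globally generated. The zero--locus $Z$ of a general section is non--empty, smooth, connected and of codimension $2$, with $\omega_Z\cong\cO_Z(c_1(\cE)+(1-n)h)$. If $c_1(\cE)=2h$, then $H^0\big(\cO_X(h)\big)\to H^0\big(\cO_Z(h)\big)$ is bijective.
\end{lemma}
\begin{proof}
Global generation is clear for $p_1^*\cQ(h_2)$. If $c_1(\cE)=2h$, it follows from Lemma \ref{lBasic}, because $\cE^\vee(h)\cong\cE(-h)$. By Bertini's theorem $Z$ is smooth of codimension $2$ or empty, and $\omega_Z$ is given by adjunction. In the Koszul sequence
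$$
0\longrightarrow\cO_X(-c_1(\cE))\longrightarrow\cE^\vee\longrightarrow\cI_Z\longrightarrow0
$$
the first two terms are aCM. As $n\ge3$, we get that $H^1_*(\cI_Z)=0$ and that $H^0\big(\cI_Z(th)\big)$ is a quotient of $H^0\big(\cE(th-c_1(\cE))\big)$. The last space is zero for $t=0$, and also for $t=1$ if $c_1(\cE)=2h$. For these values of $t$ the map $H^0\big(\cO_X(th)\big)\to H^0\big(\cO_Z(th)\big)$ is thus bijective, which proves the remaining assertions.
\end{proof}

By an {\sl octic} we mean an elliptic normal curve of degree $8$ in $F\subseteq\p7$, or a smooth del Pezzo surface of degree $8$ in $\Phi\subseteq\p8$ embedded by its complete anticanonical system. It is classical that an octic $Z$ is projectively normal, and that in the surface case $H^1_*(\cO_Z)=0$ and $Z$ is $\p1\times\p1$ or $\bF_1$ (see \cite{Do}, Chapter 8).

\begin{proposition}
\label{pOctic}
An initialized aCM bundle of rank $2$ on $X$ with $c_1=2h$ is Ulrich, and its general section vanishes on an octic. Conversely, each octic $Z$ is the zero--locus of a section of a unique bundle $\cE$ of rank $2$ with $c_1(\cE)=2h$, and $\cE$ is initialized and aCM.

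This bundle is decomposable if and only if $Z$ is the complete intersection of a divisor in $\vert2h_1\vert$ and one in $\vert2h_2\vert$, and then $\cE\cong\cO_X(2h_1)\oplus\cO_X(2h_2)$. On $\Phi$ this happens if and only if $Z\cong\p1\times\p1$.
\end{proposition}
\begin{proof}
By Lemma \ref{lZero}, a general zero--locus $Z$ is non--degenerate and linearly normal in $\p{n+4}$, with $\omega_Z\cong\cO_Z((3-n)h)$. So it is an octic.

Conversely, the normal bundle of an octic $Z$ has determinant $\cO_Z(2h)$. Theorem \ref{tSerre} gives a unique $\cE$, with
$$
0\longrightarrow\cO_X\longrightarrow\cE\longrightarrow\cI_Z(2h)\longrightarrow0.
$$
It is initialized because $Z$ is non--degenerate. The classical facts above give $H^i_*(\cI_Z)=0$, hence $H^i_*(\cE)=0$, for $1\le i\le n-2$. Since $\cE^\vee\cong\cE(-2h)$, Serre duality gives $H^{n-1}_*(\cE)=0$ as well. Moreover $h^0(\cE)=1+h^0\big(\cO_X(2h)\big)-h^0\big(\cO_Z(2h)\big)$, which is $1+27-16=12$ on $F$ and $1+36-25=12$ on $\Phi$. So $\cE$ is Ulrich.

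If $\cE$ splits, each summand is globally generated and initialized, hence of the form $\cO_X(ah_i)$. Thus $\cE\cong\cO_X(2h_1)\oplus\cO_X(2h_2)$ and $Z$ is a complete intersection as stated. The converse follows from the uniqueness of $\cE$.

On $\Phi$ a smooth complete intersection of this type is a product of two smooth conics. Conversely, let $Z\cong\p1\times\p1$ be an octic and put $V_i:=H^0\big(\cO_\Phi(h_i)\big)$. Since $Z$ is non--degenerate, the multiplication map
$$
\mu\colon V_1\otimes V_2\longrightarrow H^0\big(\cO_Z(h)\big)
$$
is injective. In particular $V_i\subseteq H^0\big(\cO_Z(h_i)\big)$. The bidegrees of $\cO_Z(h_1)$ and $\cO_Z(h_2)$ add up to $(2,2)$, and both bundles have $h^0\ge3$. So either both bidegrees are $(1,1)$, or they are $(2,0)$ and $(0,2)$.

In the first case $V_1$ and $V_2$ are hyperplanes in the same space of dimension $4$. They share two independent vectors $u,v$, and $\mu(u\otimes v-v\otimes u)=0$, a contradiction. In the second case $p_1(Z)$ and $p_2(Z)$ are smooth conics, and $Z$ is their product.
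\end{proof}

\medbreak
\noindent
{\it Proofs of Theorems A and B.}
Let $\cE$ be indecomposable, initialized and aCM of rank $2$. The bundle $p_2^*\cN_x$ and the extensions \eqref{seqExt} are initialized, so no twist is needed in Proposition \ref{pNonStable}. By that proposition and Proposition \ref{pStable}, up to exchanging the factors, either $\cE$ is one of $p_2^*\cN_x$, $p_2^*\cQ$, $p_1^*\cQ(h_2)$, or $c_1(\cE)=2h$. Together with Example \ref{ePullback}, this gives the list of pairs $(\alpha_1,\alpha_2)$.

Up to scalars, $\cN_x$ has a single non--zero section, and its zero scheme is $x$. Each non--zero section of $\cQ$ vanishes at one reduced point, and all points of $\p2$ occur. Pulling back and using Remark \ref{rLinear}, we obtain (1) and (2) of Theorem B.

For $\cE=p_1^*\cQ(h_2)$, Lemma \ref{lZero} shows that $Z$ is smooth and connected. Its class is $h_1^2+h_1h_2+h_2^2$, so it has degree $4$ by \eqref{numbers}. On $F$ the bundle $\omega_Z\cong\cO_Z(-h_1)$ has degree $-2$, so $Z$ is rational. This is (3), and (4) is Proposition \ref{pOctic}.

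Theorem B is proved, and it contains both assertions of Theorem A.
\qed

\begin{remark}
\label{rChern}
The class $c_2(\cE)=[Z]$ of an indecomposable $\cE$ in case (4) can be read off from $Z$. As $Z$ is non--degenerate, $h^0\big(\cO_Z(h_i)\big)\ge3$ for $i=1,2$.

On $\Phi$, let $\ell$ be the pull--back of a line and $f$ the fibre of the ruling on $Z\cong\bF_1$. The restrictions of $h_1$ and $h_2$ are non--negative combinations of $\ell$ and $f$ with sum $-K_Z=2\ell+f$, and neither is $0$ or $f$. So they are $\ell$ and $\ell+f$. Since $\ell^2=1$, $\ell(\ell+f)=2$ and $(\ell+f)^2=3$, we get $c_2(\cE)=3h_1^2+2h_1h_2+h_2^2$ up to exchanging the factors.

On $F$, where $h_1h_2=h_1^2+h_2^2$, the degrees of $h_1$ and $h_2$ on the elliptic curve $Z$ are at least $3$ and add up to $8$. So $c_2(\cE)$ is $5h_1^2+3h_2^2$ or $4h_1^2+4h_2^2$, up to exchanging the factors. The first value is attained by $p_1^*\cK(h)$. The second is attained by the non--split extensions \eqref{seqExt}, which exist by \eqref{H1} and are aCM by \eqref{Hstar}. They are indecomposable: otherwise $\cE\cong\cO_F(2h_1)\oplus\cO_F(2h_2)$ by Proposition \ref{pOctic}, and \eqref{seqExt} would split because $\mathrm{Hom}\big(\cO_F(2h_2),\cO_F(2h_1)\big)=0$.
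\end{remark}

\end{document}
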